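\documentclass[reqno,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}

\begin{document}
\title{\bf A Simple Proof of the Bailey--Borwein--Bradley\\
Identity for $\zeta(2n+2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Ap\'ery-like generating function for $\zeta(2n+2)$ due to
Bailey, Borwein and Bradley by differentiating the square of a series
three times. This writes each partial sum as a weighted average of
truncated sine products, and the identity then reduces to
$\sin 2\theta=2\sin\theta\cos\theta$. Neither a Wilf--Zeilberger
certificate nor an interchange of infinite sums is needed.
\end{abstract}

\section{Introduction}

The classical series
\begin{equation}\label{seeds}
 \zeta(2)=3\sum_{k=1}^\infty\frac1{k^2\binom{2k}{k}},
 \qquad
 \zeta(3)=\frac52\sum_{k=1}^\infty\frac{(-1)^{k+1}}{k^3\binom{2k}{k}}
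\end{equation}
are the first members of infinite families. Koecher~\cite{koecher} and
Leshchiner~\cite{lesh} extended the second to all $\zeta(2n+3)$. Borwein
and Bradley~\cite{bb} found a different extension to $\zeta(4n+3)$,
whose proof was completed by Almkvist and Granville~\cite{ag}. For the
first series, integer relation searches led Bailey, Borwein and
Bradley~\cite{bbb} to the following result.

\begin{thm}\label{thm:main}
For every $x\in\mathbf{C}\setminus\{\pm1,\pm2,\dots\}$,
\begin{equation}\label{main}
 \sum_{k=1}^\infty\frac1{k^2-x^2}
 =3\sum_{k=1}^\infty\frac1{k^2\binom{2k}{k}(1-x^2/k^2)}
   \prod_{m=1}^{k-1}\frac{1-4x^2/m^2}{1-x^2/m^2}.
\end{equation}
\end{thm}

For $|x|<1$ the left side is $\sum_{n\ge0}\zeta(2n+2)x^{2n}$,
so~(\ref{main}) contains an Ap\'ery-like formula for each even zeta
value.

The argument in~\cite{bbb} expands every term in partial fractions,
rearranges the resulting double series, and evaluates a terminating
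${}_3F_2$ by the Wilf--Zeilberger (WZ) method. Tauraso~\cite{tauraso}
takes a similar route to a bivariate extension, and
Akhilesh~\cite{akhilesh} obtains the identity from his theory of double
tails of multiple zeta values. The simplest earlier proof we know is that
of Kh.\ and T.~Hessami Pilehrood~\cite[\S4]{hp} (see also~\cite{hp2}).
With $(a)_n=a(a+1)\cdots(a+n-1)$, they exhibit the functions
\begin{equation}\label{wz}
\begin{split}
 F(n,k)&=\frac{(1+x)_k(1-x)_k(1+2x)_n(1-2x)_n}
   {\binom{2n}{n}(1+x)_{n+k+1}(1-x)_{n+k+1}},\\
 G(n,k)&=\frac{3n+3+2k}{4n+2}\,F(n,k),
\end{split}
\end{equation}
and sum the relation $F(n+1,k)-F(n,k)=G(n,k+1)-G(n,k)$ over a quadrant.
That proof is brief, but the pair has to be supplied from outside, the
relation has to be checked, and two boundary sums have to be shown to
tend to zero.

Our proof uses only the product $\prod_m(m^2-x^2)$ already visible in the
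denominator of~(\ref{main}), the product rule, and one passage to the
limit. The factor $3$, the binomial coefficient and the $4x^2$ all come
out of a two-line differentiation. Put
\[
 P_n(x):=\prod_{m=1}^n\Bigl(1-\frac{x^2}{m^2}\Bigr),\qquad
 t_k(x):=\frac1{\binom{2k}{k}}\,
   \frac{\prod_{m=1}^{k-1}(m^2-4x^2)}{\prod_{m=1}^{k}(m^2-x^2)},
\]
with empty products equal to $1$, so that the right side of~(\ref{main})
is $3\sum_{k\ge1}t_k(x)$. The differentiation yields the finite form
\begin{equation}\label{finite}
 1-6x^2\sum_{k=1}^n t_k(x)
 =\sum_{j=0}^n\frac{\binom nj^2}{\binom{2n}{n}}\,
   \frac{P_n(2x)}{P_j(x)P_{n-j}(x)},\qquad n\ge0.
\end{equation}
To let $n\to\infty$ we quote only Euler's expansions
\cite[Ch.~5, \S2]{ahlfors}
\begin{equation}\label{euler}
 \lim_{n\to\infty}P_n(x)=\frac{\sin\pi x}{\pi x},\qquad
 \pi x\cot\pi x=1-2x^2\sum_{k=1}^\infty\frac1{k^2-x^2},
\end{equation}
valid for complex $x\ne0$ and for complex $x\notin\mathbf{Z}$,
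respectively.

Section~2 explains where~(\ref{finite}) comes from. Section~3 contains
the whole proof and can be read without Section~2. In Section~4 we
recover the ${}_3F_2$ evaluation of~\cite{bbb} as a by-product, and we
close with remarks on the earlier proofs.

\section{Discovering the Finite Form}

This section is motivation only. Divide the left side of~(\ref{finite})
by $\binom{2n}{n}^{-1}\prod_{m=1}^n(m^2-4x^2)$. For $n=0,1,2$ the results
are
\[
 1,\qquad \frac2{1-x^2},\qquad
 \frac1{(1-x^2)^2}+\frac2{(1-x^2)(4-x^2)}.
\]
These are the first coefficients of
\[
 \Bigl(1+\frac z{1-x^2}+\frac{z^2}{(1-x^2)(4-x^2)}+\cdots\Bigr)^2.
\]
The series being squared is, up to normalization, a Lommel function
\cite[\S10.7]{watson}, and it satisfies a second order differential
equation. Passing from such an equation to a third order equation for the
square is a classical device. It goes back to Clausen~\cite{clausen} and
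is standard for products of Bessel functions \cite[\S5.4]{watson}. Here
the equation has a constant inhomogeneous term, and that term produces
the series in~(\ref{main}).

\section{Proof of Theorem~\ref{thm:main}}

Suppose first that $x\notin\mathbf{Z}$, and let
\[
 a_n:=\prod_{m=1}^n\frac1{m^2-x^2}=\frac1{n!^2P_n(x)},\qquad
 y(u):=\sum_{n=0}^\infty a_ne^{nu},\qquad
 y(u)^2=:\sum_{n=0}^\infty c_ne^{nu}.
\]
Both series are everywhere convergent power series in $e^u$. Since
$a_0=1$ and $(n^2-x^2)a_n=a_{n-1}$, we have $y''=qy-x^2$ with
$q:=x^2+e^u$. Therefore
\begin{align*}
 (y^2)'''=2yy'''+6y'y''&=2y(qy'+q'y)+6y'(qy-x^2)\\
 &=4q\,(y^2)'+2q'\,y^2-6x^2y'.
\end{align*}
Compare the coefficients of $e^{nu}$ for $n\ge1$ and divide by $n$:
\begin{equation}\label{rec}
 (n^2-4x^2)\,c_n=\frac{4n-2}{n}\,c_{n-1}-6x^2a_n.
\end{equation}
Now $(4n-2)/n=\binom{2n}{n}/\binom{2n-2}{n-1}$. After multiplication by
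$\binom{2n}{n}^{-1}\prod_{m=1}^{n-1}(m^2-4x^2)$, equation~(\ref{rec})
thus reads
\[
 U_n=U_{n-1}-6x^2t_n(x),\qquad\text{where}\quad
 U_n:=\frac{n!^2P_n(2x)}{\binom{2n}{n}}\,c_n.
\]
As $U_0=1$ and $c_n=\sum_{j=0}^na_ja_{n-j}$, this proves~(\ref{finite}).

The weights $\binom nj^2/\binom{2n}{n}$ in~(\ref{finite}) are positive
and sum to $1$. By~(\ref{euler}), the quotients
$P_n(2x)/(P_j(x)P_{n-j}(x))$ are bounded, and when $j$ and $n-j$ both
tend to infinity they tend to
\[
 \frac{\sin2\pi x}{2\pi x}\Bigl(\frac{\pi x}{\sin\pi x}\Bigr)^2
 =\pi x\cot\pi x.
\]
For fixed $J$, the terms with $j<J$ or $n-j<J$ have total weight at most
$2Jn^{2J}/2^n$, which tends to $0$. Hence the weighted average also tends
to $\pi x\cot\pi x$, and
\[
 1-6x^2\sum_{k=1}^\infty t_k(x)=\pi x\cot\pi x
 =1-2x^2\sum_{k=1}^\infty\frac1{k^2-x^2}.
\]
This is~(\ref{main}). The case $x=0$ follows by continuity, since for
$0\le x\le1/2$ we have
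$0\le t_k(x)\le1/(k^2-x^2)\le1/(k^2-1/4)$, so both series converge
uniformly there. \hfill{\bf QED}

\section{An Identity for a Terminating ${}_3F_2$}

The evaluation on which~\cite{bbb} rests is a residue of~(\ref{finite}).
Fix an integer $N\ge1$, take $n=2N$, multiply~(\ref{finite}) by
$1-x^2/N^2$, and let $x\to N$. We shall use the elementary values
\[
 P_{N-1}(N)=\frac{(-1)^{N-1}}2\binom{2N}{N},\qquad
 P_{N-1}(2N)=\frac{(-1)^{N-1}}6\binom{2N}{N}\binom{3N}{N}.
\]
On the right, $P_{2N}(2x)$ has a simple zero at $x=N$, and the
denominator has a double zero only for $j=N$. So a single term survives,
namely
\[
 \frac{\binom{2N}{N}^2}{\binom{4N}{2N}}\,
 \frac{P_{2N-1}(2N)}{P_{N-1}(N)^2}=-2.
\]
On the left we get $-2(s_0+\cdots+s_N)$, where
$s_i:=\lim_{x\to N}3(N^2-x^2)\,t_{N+i}(x)$. From the definition of $t_k$,
\[
 s_0=\frac{3P_{N-1}(2N)}{\binom{2N}{N}P_{N-1}(N)}
    =\frac{\binom{3N}{N}}{\binom{2N}{N}},\qquad
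 \frac{s_{i+1}}{s_i}
 =\frac{(3N+i)(N+1+i)(i-N)}{4(2N+1+i)(N+\frac12+i)(i+1)}.
\]
Thus $s_0+\cdots+s_N=1$ is the following statement.

\begin{thm}[Bailey, Borwein and Bradley \cite{bbb}]
For each integer $N\ge1$,
\[
 {}_3F_2\left(\begin{array}{c}3N,\ N+1,\ -N\\ 2N+1,\ N+1/2\end{array}
 \bigg|\,\frac14\right)=\binom{2N}{N}\bigg/\binom{3N}{N}.
\]
\end{thm}

\section{Conclusion}

We end with two comparisons.

\begin{itemize}
\item[\bf 1.] The closest earlier work is~\cite{hp}. If the
function $F$ in~(\ref{wz}) is extended to negative $k$ by
$(a)_k=\Gamma(a+k)/\Gamma(a)$, then
\[
 U_n=-x^2\sum_{j=0}^nF(n,-j-1).
\]
So~(\ref{finite}) can also be checked with the pair~(\ref{wz}), summed
over a finite range outside the quadrant used in~\cite{hp}. Recurrences
for sums of this type were studied systematically by Chu~\cite{chu} in
connection with Dougall's ${}_2H_2$ series. What we have not found in the
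literature is the observation that this finite sum is a coefficient of a
square. That observation removes the need for a certificate, and it
exhibits~(\ref{main}) as the duplication formula for the sine.

\item[\bf 2.] Working with finite sums also avoids a real difficulty. In
the partial fraction argument of~\cite{bbb} (arXiv version), the double
series is rearranged by an appeal to absolute convergence. Its diagonal
terms, however, are
\[
 \frac{(3n)!\,n!}{3\,(2n)!^2\,(n^2-x^2)},
\]
and these grow exponentially, with ratio tending to $27/16$. That step
therefore needs a different justification. Section~3 has no such step.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ahlfors} L.~V. Ahlfors, \emph{Complex Analysis}, 3rd ed.,
McGraw--Hill, 1979.

\bibitem{akhilesh} P.~Akhilesh, Multiple zeta values and multiple
Ap\'ery-like sums, arXiv:1912.05204.

\bibitem{ag} G.~Almkvist and A.~Granville, Borwein and Bradley's
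Ap\'ery-like formulae for $\zeta(4n+3)$, \emph{Experiment. Math.}
\textbf{8} (1999), 197--203.

\bibitem{bbb} D.~H. Bailey, J.~M. Borwein and D.~M. Bradley, Experimental
determination of Ap\'ery-like identities for $\zeta(2n+2)$,
\emph{Experiment. Math.} \textbf{15} (2006), 281--289;
arXiv:math/0505270.

\bibitem{bb} J.~M. Borwein and D.~M. Bradley, Empirically determined
Ap\'ery-like formulae for $\zeta(4n+3)$, \emph{Experiment. Math.}
\textbf{6} (1997), 181--194.

\bibitem{chu} W.~Chu, Dougall's bilateral ${}_2H_2$-series and
Ramanujan-like $\pi$-formulae, \emph{Math. Comp.} \textbf{80} (2011),
2223--2251.

\bibitem{clausen} T.~Clausen, \emph{J. Reine Angew. Math.} \textbf{3}
(1828), 89--91.

\bibitem{hp} Kh.~Hessami Pilehrood and T.~Hessami Pilehrood, Generating
function identities for $\zeta(2n+2)$, $\zeta(2n+3)$ via the WZ method,
\emph{Electron. J. Combin.} \textbf{15} (2008), R35; arXiv:0801.1591.

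\bibitem{hp2} Kh.~Hessami Pilehrood and T.~Hessami Pilehrood, Bivariate
identities for values of the Hurwitz zeta function and supercongruences,
arXiv:1104.3659.

\bibitem{koecher} M.~Koecher, Letter, \emph{Math. Intelligencer}
\textbf{2} (1980), 62--64.

\bibitem{lesh} D.~Leshchiner, Some new identities for $\zeta(k)$,
\emph{J. Number Theory} \textbf{13} (1981), 355--362.

\bibitem{tauraso} R.~Tauraso, A bivariate generating function for zeta
values and related supercongruences, arXiv:1806.00846.

\bibitem{watson} G.~N. Watson, \emph{A Treatise on the Theory of Bessel
Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
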